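\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\ARW}{\mathrm{ARROW}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }

\title{The Arrow Protocol and the Nearest Neighbor Rule\\ Lose Half a Logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a network whose nodes issue $m$ requests at arbitrary times, and a spanning tree of stretch $s$ and diameter $D$. The \emph{arrow protocol} arranges the requests in a queue by reversing pointers along the tree. Herlihy, Kuhn, Tirthapura and Wattenhofer (2006) showed that its competitive ratio is $O(s\log D)$ and $\Omega(s\log(D/s)/\log\log(D/s))$.

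We close this gap and find the leading constant. With $K=\min\{m,D/s\}$, the worst-case ratio is $(\frac12+o(1))\,s\log_2K$ as $K\to\infty$. The upper bound holds in asynchronous executions, and the lower bound holds in synchronous executions in which all requests are issued at once. When the network is a tree with unit edges, the ratio is $(\frac12+o(1))\log_2D$ whatever its shape.

The same construction settles the leading constant of the nearest neighbor rule for the traveling salesman problem. Rosenkrantz, Stearns and Lewis (1977) placed its worst-case ratio between roughly $\frac13\log_2n$ and $\frac12\log_2n$. We show that it is $(\frac12+o(1))\log_2n$, already in the Euclidean plane.
\end{abstract}

\section{Introduction}

\head{1.1 The Arrow Protocol.}
In the \emph{distributed queuing} problem, the nodes of a network $G$ issue requests over time. The requests must be placed in a single queue, and the node of each request must be told about its successor. This task underlies mutual exclusion and distributed directories. The arrow protocol, due to Raymond \cite{R89} and to Demmer and Herlihy \cite{DH98}, solves it with one pointer per node on a fixed spanning tree $T$. Its cost is the total latency of the requests, and it is compared with an offline algorithm that knows all requests and may use all edges of $G$. (Section 1.6 has the definitions.)

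Let $T$ have stretch $s$ and diameter $D$, and let $m$ be the number of requests. Herlihy, Tirthapura and Wattenhofer \cite{HTW01} studied the \emph{one-shot} case, where all requests are issued at time $0$. They proved that the competitive ratio is $O(s\log m)$ and $\Omega(s\log m/\log\log m)$. For arbitrary issue times, Herlihy, Kuhn, Tirthapura and Wattenhofer \cite{HKTW06} proved the bounds $O(s\log D)$ and $\Omega(s\log(D/s)/\log\log(D/s))$. As far as we know, neither gap has been narrowed since.

We close both gaps. For integers $1\le s\le D$ and $m\ge1$, let $\rho(s,D,m)$ be the supremum of the ratio over all executions with stretch at most $s$, diameter at most $D$ and at most $m$ requests. Put $K=\min\{m,D/s\}$. We prove that for $K\ge2$,
\begin{equation}\label{main}
\tfrac12\log K-\tfrac12\log\log K-O(1)\ \le\ \frac{\rho(s,D,m)}{s}\ \le\ \tfrac12\log K+O\big(\sqrt{\log K}\big).
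\end{equation}
All logarithms are binary, and all implicit constants are absolute. Both sides of (\ref{main}) are new. The upper bound allows asynchronous communication and arbitrary issue times, while the lower bound is synchronous and one-shot. Thus neither asynchrony nor timing affects the leading term. We do not determine the lower-order term.

The logarithmic loss cannot be blamed on an unusual tree. On every tree network with unit edges and diameter $D$, even a path, requests issued at just two distinct times force a ratio of $(\frac12-o(1))\log D$.

\head{1.2 The Nearest Neighbor Rule.}
The nearest neighbor rule builds a traveling salesman tour by starting at some city and always moving to a closest unvisited city. Rosenkrantz, Stearns and Lewis \cite{RSL77} proved that on a metric with $n$ cities its tour is at most $\frac12\lceil\log n\rceil+\frac12$ times the optimum. They also gave metrics on which the ratio is about $\frac13\log n$. To our knowledge this is still the best lower bound. In the plane, the best bound we know of is $\frac14\log n-O(1)$, due to Hougardy and Wilde \cite{HW15}, who improved on Hurkens and Woeginger \cite{HW04}.

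We show that the upper bound of \cite{RSL77} has the right constant. The ratio can be as large as $\frac12\log n-\log\log n-O(1)$ in the Euclidean plane and in the rectilinear plane, on instances where the rule never faces a tie.

\head{1.3 Proof Overview.}
The arrow protocol orders requests greedily: the successor of a request is the remaining request that can reach it first \cite{HKTW06}. For the upper bound we draw the optimal order, a Hamiltonian path on the requests, as a plane curve whose coordinates are distance traveled and time. We split this curve recursively, always at the request that the protocol serves last. If time played no role, a split into parts of lengths $a$ and $b$ would cost at most $\min\{a,b\}$, as in the charging argument of \cite{RSL77}, and these costs would add up to half a logarithm.

Issue times make the greedy cost asymmetric, and treating time as one more distance would lose a constant factor. Our key inequality (Lemma \ref{split}) avoids this loss. It shows that a split can cost more than the harmonic mean of $a$ and $b$ only if the curve bends at the splitting point. The bends are paid for by a telescoping sum.

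For the lower bounds we use the doubling scheme of \cite{HW04,HW15}: traverse two copies of an instance, skip a point between them, and return to it at the end. We give a version that lies along a single line, skips only a small fraction of its points, and tolerates an additive error in the costs. A point can then be skipped because it is slightly off the line, or because it is issued slightly late. Each level of the recursion adds half the length of the line to the greedy cost, while the optimum sweeps the line once.

\head{1.4 Related Work.}
Ghodselahi and Kuhn \cite{GK17} proved that the arrow protocol is $O(1)$-competitive on hierarchically well separated trees with requests at the leaves. Using a random overlay tree, they obtained an $O(\log n)$-competitive randomized protocol for general $n$-node networks. Our lower bound shows that constant competitiveness fails as badly as possible on paths. Deterministic protocols based on cluster hierarchies are analyzed by Sharma and Busch \cite{SB15}. For the nearest neighbor rule, Frieze and Pegden \cite{FP24} showed that a logarithmic ratio requires an unusually short optimal tour. In our instances the cities lie close to the boundary of a rectangle.

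\head{1.5 Structure of the Paper.}
Section \ref{upper} proves the upper bound in (\ref{main}). Section \ref{lower} presents the construction and derives the lower bounds for the arrow protocol. Section \ref{nn} applies it to the nearest neighbor rule.

\head{1.6 Preliminaries.}
We use the model of \cite{HKTW06,GK17}. The network $G$ has edge lengths at least $1$; our lower bounds use unit lengths. The spanning tree $T$ has diameter at most $D$ and stretch at most $s$, meaning that $d_T\le s\cdot d_G$. We write $d$ for $d_T$. The delay of a message on an edge equals the length of the edge in a \emph{synchronous} execution, and is at most that length in an \emph{asynchronous} one.

A request is a pair $r_i=(v_i,t_i)$ of a node and an issue time $t_i\ge0$. There are $m$ requests, together with a dummy request $r_0=(v_0,0)$ that comes first in the queue. We call $v_0$ the root.

Each node $u$ keeps a pointer $\mathit{link}(u)$. Initially $\mathit{link}(v_0)=v_0$, and every other node points to its parent. An \emph{event} at $u$ is either the issue of a request at $u$, in which case we put $w=u$, or the arrival of a request from a neighbor $w$. The event is handled atomically. If $\mathit{link}(u)=u$, the request is queued behind the last request previously issued at $u$; otherwise it is sent to $\mathit{link}(u)$. In both cases $\mathit{link}(u)$ is then set to $w$.

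The \emph{latency} of a request is the time from its issue until it is queued, and $\ARW$ is the sum of the latencies. The offline algorithm pays $\max\{d_G(v_a,v_b),\,t_a-t_b\}$ for placing $r_b$ directly after $r_a$. Its minimum total cost over all orders starting with $r_0$ is denoted $\OPT$.

\section{The Arrow Protocol Loses at Most Half a Logarithm}\label{upper}

Fix an execution. Number the requests $r_0,r_1,\dots,r_m$ in queue order, and let $\ell_i$ be the latency of $r_i$. The following property is from \cite{HKTW06} (see also \cite{GK17}). We include a proof that covers the asynchronous case.

\begin{fact}\label{greedy}
For $0\le i<m$,
\[
t_i\ \le\ t_{i+1}+\ell_{i+1}\ \le\ \min_{j>i}\,\big(t_j+d(v_i,v_j)\big).
\]
In a synchronous execution $\ell_{i+1}=d(v_i,v_{i+1})$, so $r_{i+1}$ attains the minimum.
\end{fact}

\begin{proof}
The first inequality holds because a request is only queued behind one that was already issued. We prove the rest for $i=0$ and then reduce to this case.

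The first event at a non-root node sends a message to its parent. Following the path from $v_j$ to $v_0$, we see that the first event at $v_0$ occurs by time $t_j+d(v_0,v_j)$, for every $j\ge1$. This is the event that queues $r_1$.

A node can send a message to a child only after receiving one from that child. Likewise, it can send a second message to its parent only after receiving one from the parent. So the first event at a node is either the issue of a request or the arrival of the message sent by the first event at one of its children. Tracing back from $v_0$, we find that $r_1$ travels along the tree path from $v_1$ to $v_0$, and that it causes the first event at every node of this path.

These events turn the pointers into the initial configuration for the root $v_1$. Deleting them leaves a legal execution from that configuration, with $r_1$ as the dummy request. The argument above did not use the issue time of the dummy request, so we can repeat it.
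\end{proof}

By Fact \ref{greedy}, the sequence of requests is \emph{causal}: $t_i\le t_j+d(v_i,v_j)$ whenever $i<j$. For a causal sequence define
\[
g_i=\min_{j>i}\,\big(t_j-t_i+d(v_i,v_j)\big)\ \ge\ 0\qquad(0\le i<m).
\]
Fact \ref{greedy} gives $\ell_{i+1}\le g_i+t_i-t_{i+1}$, and hence
\begin{equation}\label{phi}
\ARW\ \le\ \sum_{i<m}g_i-t_m .
\end{equation}
We will bound the right-hand side for every causal sequence. The first step, which follows \cite{HKTW06}, removes idle time. Write $t_{\max}=\max_it_i$.

\begin{lemma}\label{condense}
The issue times can be changed so that the sequence remains causal, the right-hand side of (\ref{phi}) is unchanged, $\OPT$ does not increase, and the following hold.
\begin{enumerate}
\item[(1)] $g_i\le3D$ for all $i<m$.
\item[(2)] The intervals $[t_a,t_b]$ with $0<t_b-t_a\le d(v_a,v_b)$ cover $[0,t_{\max})$.
\end{enumerate}
\end{lemma}

\begin{proof}
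For $0\le q<m$ let $\delta_q=\min_{a\le q<b}(t_b-t_a-d(v_a,v_b))$. If $\delta_q>0$, subtract $\delta_q$ from each of $t_{q+1},\dots,t_m$. Both before and after this shift,
\begin{equation}\label{cut}
t_b\ge t_a+d(v_a,v_b)\qquad\text{for all } a\le q<b .
\end{equation}
So the times stay nonnegative, the sequence stays causal, and no cost $\max\{d_G(v_a,v_b),t_a-t_b\}$ increases. For $i<q<j$, (\ref{cut}) and the triangle inequality give $t_j+d(v_i,v_j)\ge t_q+d(v_i,v_q)$, so $g_i$ is unchanged. It is also unchanged for $i>q$. Both $g_q$ and $t_m$ drop by $\delta_q$, which preserves the right-hand side of (\ref{phi}). No $\delta_{q'}$ increases, so after treating each $q$ once we have $\delta_q\le0$ for all $q$.

For (1), choose $a\le i<b$ with $t_b\le t_a+d(v_a,v_b)\le t_a+D$. Causality gives $t_a\le t_i+D$, so $g_i\le t_b-t_i+D\le3D$.

For (2), suppose that $\theta\in[0,t_{\max})$ is not covered. Then $t_b-t_a>d(v_a,v_b)$ whenever $t_a\le\theta<t_b$. By causality, the requests issued by time $\theta$ form a prefix $r_0,\dots,r_q$ with $q<m$. But then $\delta_q>0$, a contradiction.
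\end{proof}

From now on we use the times given by Lemma \ref{condense}. We may assume that $\OPT\ge1$, since otherwise all requests are at $v_0$ and $\ARW=0$.

Draw an optimal offline order as a curve $\Gamma$ in the $(x,t)$-plane. The curve starts at $(0,0)$. To pass from $r_a$ to the next request $r_b$ of this order, it moves vertically to height $t_b$ and then a distance $d(v_a,v_b)$ to the right. Request $r_i$ becomes a point $P_i=(x_i,t_i)$ of $\Gamma$. The triangle inequality gives $d(v_i,v_j)\le|x_i-x_j|$, and so
\begin{equation}\label{charge}
g_i\ \le\ |x_j-x_i|+t_j-t_i\ \le\ \|P_j-P_i\|_1\qquad\text{for all } i<j .
\end{equation}
Let $M$ be the length of $\Gamma$, let $X$ be its horizontal length, and let $Y$ be its downward length. Then $X\le s\cdot\OPT$ and $Y\le\OPT$. The next estimate is a version of Lemma 3.17 of \cite{HKTW06}.

\begin{lemma}\label{length}
$M\le15s\cdot\OPT$.
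\end{lemma}

\begin{proof}
Let $I=[t_a,t_b]$ be an interval as in Lemma \ref{condense}(2), and let $3I$ be the concentric interval of three times its length. Consider the part of $\Gamma$ between $P_a$ and $P_b$. If it stays in the strip $\mathbb R\times3I$, its horizontal length there is at least $d(v_a,v_b)\ge|I|$. If it leaves the strip, it crosses one of the two outer thirds in both directions, so its downward length in the strip is at least $|I|$.

The intervals $3I$ cover $[0,t_{\max})$. Taking either the odd or the even members of a minimal subcover, we get disjoint intervals $3I$ of total length at least $t_{\max}/2$. Hence $t_{\max}\le6(X+Y)$. The upward length of $\Gamma$ is at most $Y+t_{\max}$, so $M\le7X+8Y\le15s\cdot\OPT$.
\end{proof}

For $a,b\ge0$ let $h(a,b)=2ab/(a+b)$ be the harmonic mean, with $h(0,0)=0$. Note that $\min\{a,b\}\le h(a,b)$, and that $h$ is $2$-Lipschitz in each argument. The following inequality is what preserves the constant $\frac12$ in the presence of issue times.

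\begin{lemma}\label{split}
Let $P=(a,\alpha)$ and $Q=(b,\beta)$ with $a,b\ge0$. Put $A=\|P\|_2$, $B=\|Q\|_2$ and $E=A+B-\|P+Q\|_2$. Then
\[
\min\{a-\alpha,\ b+\beta\}\ \le\ h(a,b)+7\sqrt{E\cdot\min\{A,B\}} .
\]
\end{lemma}

\begin{proof}
Replacing $(P,Q)$ by $((b,-\beta),(a,-\alpha))$ changes neither side, so assume $A\le B$. The case $A=0$ is trivial. Otherwise let $\lambda=A/B$ and $P'=(a',\alpha')=\lambda Q$. A minimum is at most a weighted average, so
\[
\min\{a'-\alpha',\ b+\beta\}\ \le\ \frac{(a'-\alpha')+\lambda(b+\beta)}{1+\lambda}=\frac{2\lambda b}{1+\lambda}=h(a',b).
\]
If $\varphi$ is the angle between $P$ and $Q$, then $\|P-P'\|_2^2=2A^2(1-\cos\varphi)$ and
\[
E=\frac{2AB(1-\cos\varphi)}{A+B+\|P+Q\|_2}\ \ge\ \frac{A(1-\cos\varphi)}{2}.
\]
Thus $\|P-P'\|_2\le2\sqrt{AE}$. Passing from $P'$ to $P$ changes the minimum by at most $\sqrt2\,\|P-P'\|_2$ and the harmonic mean by at most $2\|P-P'\|_2$. Finally, $2(2+\sqrt2)<7$.
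\end{proof}

\begin{lemma}\label{entropy}
Take a sequence of $n\ge1$ nonnegative weights with sum $Z$. Split it into two nonempty consecutive parts, and continue recursively until all parts are single weights. Charge each split $h(a,b)$, where $a$ and $b$ are the weights of its two parts. Then the total charge is at most $\frac12Z\log n$.
\end{lemma}

\begin{proof}
The binary entropy function $H$ satisfies $H(p)\ge4p(1-p)$. Indeed, with $y=1-2p$,
\[
1-H(p)=\sum_{j\ge1}\frac{y^{2j}}{2j(2j-1)\ln2}\ \le\ y^2,
\]
because the coefficients are positive and sum to $1$.

We use induction on $n$; the cases $n=1$ and $Z=0$ are trivial. Suppose that the first split has parts of sizes $n_1,n_2$ and weights $pZ,(1-p)Z$. Its charge is $2p(1-p)Z\le\frac12ZH(p)$. The total charge is therefore at most
\[
\tfrac12Z\big(H(p)+p\log n_1+(1-p)\log n_2\big)\ \le\ \tfrac12Z\log(n_1+n_2),
\]
by concavity of the logarithm.
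\end{proof}

Call an index $i<m$, and its point $P_i$, \emph{heavy} if $g_i\ge s$ and \emph{light} otherwise. Recall that $K=\min\{m,D/s\}$.

\begin{lemma}\label{sum}
The following bounds hold.
\begin{enumerate}
\item[(1)] $\sum_{i\text{ light}}g_i\le2s\cdot\OPT+M$.
\item[(2)] $\sum_{i\text{ heavy}}g_i\le\frac12X\log K+5M\sqrt{\log K}+5M$.
\end{enumerate}
If all issue times are $0$, the term $5M\sqrt{\log K}$ can be omitted.
\end{lemma}

\begin{proof}
For (1), divide the optimal order into maximal runs of requests at the same node. Each change of node costs at least $1$, so there are at most $\OPT+1\le2\,\OPT$ runs. Let $i_1<\dots<i_l$ be the light indices of a run. Since they share a node, $g_{i_j}\le t_{i_{j+1}}-t_{i_j}$ for $j<l$, and also $g_{i_l}<s$. Their sum is thus at most $s$ plus the length of the part of $\Gamma$ spanned by the run. Summing over the runs proves (1).

For (2), cut $\Gamma$ into at most $M/D+1$ arcs of length at most $D$, and assign each heavy point to one arc that contains it. By (\ref{charge}), any two heavy points are at $\ell_1$-distance at least $s$. There are at most $m$ heavy points in all. So the heavy points of an arc determine at most $K$ gaps between consecutive points.

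The \emph{top} of an arc is its heavy point of largest index. We have $g_i\le3D$ by Lemma \ref{condense}, and $g_i\le M$ by (\ref{charge}). Hence the tops contribute at most $(M/D)\cdot3D+M=4M$ in total. Summing the next claim over the arcs completes the proof.

\begin{claim}
On an arc of length $M'$ and horizontal length $X'$, the heavy points other than the top contribute at most $M'+\frac12X'\log K+5M'\sqrt{\log K}$. The last term can be omitted if all issue times are $0$.
\end{claim}

Call a heavy point of the arc a \emph{record} if its index exceeds the indices of all heavy points before it on the arc, or of all heavy points after it. For each record other than the top, apply (\ref{charge}) with the next record in the direction of the top, which has a larger index. These pairs span non-overlapping parts of the arc, so the records contribute at most $M'$.

Every other heavy point lies between two consecutive records and has a smaller index than both. Split each such stretch at its interior heavy point of largest index, and recurse on both sides. Suppose that $P_i$ splits the stretch from $P_L$ to $P_R$, so that $i<L$ and $i<R$. Write $P_i-P_L=(a_i,\alpha_i)$ and $P_R-P_i=(b_i,\beta_i)$. By (\ref{charge}) and Lemma \ref{split},
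\[
g_i\ \le\ \min\{a_i-\alpha_i,\ b_i+\beta_i\}\ \le\ h(a_i,b_i)+7\sqrt{E_i\min\{A_i,B_i\}},
\]
where $A_i,B_i,E_i$ are defined as in that lemma. We bound three sums over the splits.
\begin{itemize}
\item Lemma \ref{entropy}, with the horizontal lengths of the gaps as weights, gives $\sum h(a_i,b_i)\le\frac12X'\log K$.
\item The chords $A_i$ and $B_i$ are no longer than the corresponding parts of $\Gamma$. So Lemma \ref{entropy}, with the arc lengths of the gaps as weights, gives $\sum\min\{A_i,B_i\}\le\frac12M'\log K$.
\item The quantity $E_i$ is the increase in Euclidean length when one chord is replaced by two. These increases telescope, so $\sum E_i\le M'$.
\end{itemize}
By the Cauchy--Schwarz inequality, the square-root terms add up to at most $7M'\sqrt{(\log K)/2}\le5M'\sqrt{\log K}$. If all issue times are $0$, then $\Gamma$ is horizontal and every $E_i$ vanishes. This proves the claim and the lemma.
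\end{proof}

Combining (\ref{phi}) with Lemmas \ref{length} and \ref{sum} gives the upper bound. In the one-shot case Lemma \ref{condense} changes nothing and $M=X$.

\begin{theorem}\label{thm:upper}
Every execution of the arrow protocol, synchronous or asynchronous, satisfies
\[
\ARW\ \le\ s\Big(\tfrac12\log K+75\sqrt{\log K}+92\Big)\cdot\OPT .
\]
Every one-shot execution satisfies $\ARW\le s\,(\frac12\log K+8)\cdot\OPT$.
\end{theorem}

\section{The Loss is Unavoidable}\label{lower}

\subsection{A Hard Block for Greedy Rules}

We work with points $p$ that have distinct integer positions $x_p$. Each point is either \emph{plain} or \emph{marked}. Moving from $p$ to $q$ has a cost $c(p,q)$, which need not be symmetric. The costs are \emph{admissible} if for all $p\ne q$:
\begin{enumerate}
\item[(C1)] $|x_p-x_q|\le c(p,q)\le|x_p-x_q|+6$;
\item[(C2)] $c(p,q)=|x_p-x_q|$ when $p$ and $q$ are both plain;
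\item[(C3)] $c(p,q)\ge3$ when $p$ is plain and $q$ is marked.
\end{enumerate}
The \emph{greedy rule} always moves to an unvisited point of minimum cost.

Fix an integer $u\ge30$ and let $f_j=2^ju-15$, so that $f_{j+1}=2f_j+15$. The \emph{block} $B_0$ consists of plain points at $1,2,\dots,f_0$. Writing $f=f_j$ and $F=f_{j+1}$, the block $B_{j+1}$ consists of the following, from left to right:
\begin{itemize}
\item plain points at $1,2,\dots,7$;
\item a copy of $B_j$, shifted by $7$;
\item plain points at $2f+7$ and at $2f+14=F-1$;
\item a marked point at $F$;
\item a copy of $B_j$, shifted by $F$.
\end{itemize}
By induction, $B_j$ lies in $[1,2f_j-1]$ and has $2^j-1$ marked points, all at positions greater than $7$. Its leftmost point is at position $1$, and its leftmost and rightmost points are plain.

A block may be part of a larger instance, in which the costs to outside points need not be admissible. We say that $B_j$ is \emph{shielded} if every point $p$ of the block and every unvisited point $q$ outside it satisfy
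\[
c(p,q)\ \ge\ \min\big\{\max\{x_p,3\},\ 2f_j-x_p\big\}.
\]
For a shifted copy, $x_p$ is measured before the shift.

\begin{lemma}\label{block}
Suppose that the costs within $B_j$ are admissible, that $B_j$ is shielded, and that the greedy rule is at position $1$ with the rest of $B_j$ unvisited. Then the rule visits all of $B_j$ before any other point, meets no ties, and ends at position $f_j$. The absolute changes of position along the way sum to at least $ju2^j$.
\end{lemma}

\begin{proof}
We use induction on $j$. In $B_0$, each step to the next point costs $1$. The other unvisited points of the block cost at least $2$, and outside points cost at least $3$.

Now consider $B_{j+1}$. For the same reason, the rule walks from position $1$ to position $8$, where the first copy begins. This copy is shielded. For points outside $B_{j+1}$ the condition is inherited, and the other unvisited points of $B_{j+1}$ lie at positions at least $2f+7$. So the rule traverses the first copy and ends at $f+7$. It then makes three moves.
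\begin{enumerate}
\item From $f+7$ to $2f+7$, at cost at most $f+6$. The other unvisited points of the block cost at least $f+7$, and so do the outside points.
\item From $2f+7$ to $F-1$, at cost $7$. The other unvisited points of the block cost at least $8$, and the outside points cost at least $2f+7$.
\item From $F-1$ to $F+1$, at cost $2$. The marked point at $F$ costs at least $3$ by (C3), and every other unvisited point also costs at least $3$.
\end{enumerate}
The rule is now at the start of the second copy, which is shielded as well. For points outside $B_{j+1}$ the condition is again inherited. The marked point at $F$ costs at least $\max\{x_p-F,3\}$ from any point $p$ of the copy. This follows from (C1) and (C3) if $p$ is plain, and from (C1) and $x_p-F>7$ if $p$ is marked.

So the rule traverses the second copy and ends at $F+f$. From there the marked point at $F$ costs at most $f+6$, while the outside points cost at least $F-f=f+15$. The rule therefore ends at $F=f_{j+1}$.

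Let $C_j$ be the sum of the absolute changes of position in $B_j$. Then $C_0=f_0-1$ and $C_{j+1}=2C_j+2f_j+16$. The solution is $C_j=2^j(ju+u-30)+14\ge ju2^j$.
\end{proof}

From now on we use the block $B_k$ with $k\ge1$ and $u=k+30$, and we write
\[
W=2^{k+1}(k+30)=2f_k+30 .
\]
The block lies in $(0,W)$, so it has fewer than $W$ points. Fewer than $W/(2k)$ of them are marked, and the greedy rule travels a distance of at least $kW/2$ in it.

\subsection{Lower Bounds for the Arrow Protocol}

Given $K\ge2$, let $k$ be the largest integer with $W+6\le K$. Then $k\ge\log K-\log\log K-O(1)$. If there is no such $k\ge1$, then $K$ is bounded and the lower bounds below are trivial.

\begin{theorem}\label{thm:oneshot}
Let $K=\min\{m,D/s\}\ge2$. There is a network with a spanning tree of stretch at most $s$ and diameter at most $D$, and a set of at most $m$ requests issued at time $0$, such that every synchronous execution satisfies
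\[
\ARW\ \ge\ \tfrac s2\big(\log K-\log\log K-O(1)\big)\cdot\OPT .
\]
\end{theorem}

\begin{proof}
Let $T_0$ be the path on $0,1,\dots,W$, with a pendant path of three edges attached at each marked position of $B_k$. Obtain $T$ by replacing each edge of $T_0$ with a path of $s$ edges, and obtain $G$ by adding the edges of $T_0$ back to $T$. The tree $T$ has stretch $s$ and diameter at most $s(W+6)\le D$.

Place the root at $0$. Issue a request at each plain position, and one at the tip of each pendant path. By Fact \ref{greedy}, the protocol follows the greedy rule for the costs $d/s$. These are the distances in $T_0$, and they are admissible. The first request in the queue is the one at position $1$, and no requests lie outside the block. Lemma \ref{block} thus gives $\ARW\ge s\cdot kW/2$.

Serving the requests from left to right along the edges of $T_0$ shows that $\OPT\le W+6\cdot W/(2k)=W(1+3/k)$. The ratio is at least $s(k-3)/2$.
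\end{proof}

Theorems \ref{thm:upper} and \ref{thm:oneshot} prove (\ref{main}). A single request already forces the ratio $s$, on a path of $s$ edges whose ends are adjacent in $G$. Hence $\rho(s,D,m)=\Theta(s\log(2K))$ over the whole range of parameters.

When issue times may differ, the pendant paths are not needed.

\begin{theorem}\label{thm:every}
Let $T$ be any tree with unit edges and diameter $D$, and let $s$ be a positive integer with $K=D/s\ge2$. There are a network $G$ in which $T$ is a spanning tree of stretch $s$, a root, and at most $K$ requests issued at times $0$ and $3s$, such that every synchronous execution satisfies
\[
\ARW\ \ge\ \tfrac s4\big(\log K-\log\log K-O(1)\big)\cdot\OPT .
\]
For $s=1$ we have $G=T$, and the factor $\frac14$ improves to $\frac12$.
\end{theorem}

\begin{proof}
Take a longest path of $T$, and let $z_x$ be its node at distance $sx$ from one end, for $0\le x\le W$. Obtain $G$ by adding the edges $z_xz_{x+1}$ to $T$, and let $z_0$ be the root. For each point $q$ of $B_k$ issue a request at $z_{x_q}$, at time $0$ if $q$ is plain and at time $3s$ if $q$ is marked.

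By Fact \ref{greedy}, the protocol follows the greedy rule for the costs
\[
c(p,q)=|x_p-x_q|+\begin{cases}3&\text{if $q$ is marked,}\\0&\text{otherwise.}\end{cases}
\]
These costs are admissible, and the first request in the queue is at position $1$. The latency of each request is $s$ times the change of position, so $\ARW\ge s\cdot kW/2$ by Lemma \ref{block}.

The offline algorithm can serve the plain requests from left to right and then the marked ones from right to left. Issue times never decrease along this order, so $\OPT\le2W$. For $s=1$ it can instead serve all requests in one sweep, paying at most $3$ extra after each marked request. Then $\OPT\le W(1+3/k)$.
\end{proof}

Together with Theorem \ref{thm:upper}, this shows that the competitive ratio on every tree network with unit edges, for the worst choice of root, is $(\frac12+o(1))\log D$.

\section{The Nearest Neighbor Rule in the Plane}\label{nn}

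A closed tour through a single block must return to its start, which doubles the optimum and would give only the constant $\frac14$. We therefore place blocks along both long sides of a thin rectangle, so that the way back is also useful.

\begin{theorem}\label{thm:nn}
Let $1\le p<\infty$ and $n\ge4$. There are a set of at most $n$ cities in the plane with the $\ell_p$ norm, and a starting city, for which the nearest neighbor rule meets no ties and returns a tour at least
\[
\tfrac12\log n-\log\log n-O(1)
\]
times as long as an optimal tour.
\end{theorem}

\begin{proof}
Realize a plain point at position $x$ as the city $(x,0)$, and a marked point as the city $(x,-3)$. The $\ell_p$ distances between these cities are admissible. The instance has three parts.
\begin{itemize}
\item The \emph{bottom row} consists of $k$ copies of $B_k$, shifted by $0,W,\dots,(k-1)W$.
\item The \emph{connector} consists of the cities $(kW,y)$ for $y=0,1,\dots,W$.
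\item The \emph{top row} is the image of the bottom row under $(x,y)\mapsto(kW-x,\,W-y)$.
\end{itemize}
The rule starts at $(1,0)$.

Suppose that the rule is at the first city of a block in the bottom row, having visited exactly the earlier blocks. The later blocks and the connector lie at positions at least $W$ relative to this block, and the top row is at distance at least $W$. Since $W>2f_k$, the block is shielded. By Lemma \ref{block}, the rule traverses it and ends at its central marked city.

Let $e$ be the first city of the next block, or $(kW,0)$ if no block of the row remains. The horizontal distance to $e$ is at most $W+1-f_k$, so $e$ is at distance less than $W$ and is closer than the top row. The other unvisited plain cities of the bottom row and the other cities of the connector are strictly farther than $e$, because $p<\infty$. An unvisited marked city of the bottom row is at least $7$ farther horizontally, which outweighs the vertical offset $3$ of $e$. So the rule moves to $e$.

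After the bottom row, the rule climbs the connector in unit steps and moves to $(kW-1,W)$. Each of these steps is the unique shortest one, again because $p<\infty$. This city is the first one of the top row, which the rule traverses in the same way as the bottom row. The resulting tour has length at least $2k\cdot kW/2=k^2W$.

Another tour follows the boundary of $[0,kW]\times[0,W]$ and makes a detour of length $6$ to each marked city. There are fewer than $2k\cdot W/(2k)=W$ marked cities, so this tour has length at most $2kW+2W+6W=2kW(1+4/k)$. The ratio is therefore at least $k/2-2$.

The number of cities is at most $4kW=8k(k+30)2^k$. The largest $k$ for which this is at most $n$ satisfies $k\ge\log n-2\log\log n-O(1)$. (For bounded $n$ the statement is trivial.) The theorem follows.
\end{proof}

By the upper bound $\frac12\lceil\log n\rceil+\frac12$ of \cite{RSL77}, the worst-case ratio of the nearest neighbor rule on at most $n$ cities is $\frac12\log n+O(\log\log n)$ in absolute error, that is, $(\frac12+o(1))\log n$. This holds in general metrics, in the Euclidean plane and in the rectilinear plane alike.

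\end{document}
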